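\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\htheta}{\hat\theta}
\DeclareMathOperator{\tr}{tr}

\title{Distributed linear regression by arbitrary protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a regression dataset is split over $k$ machines, averaging the local least squares estimates loses accuracy. Dobriban and Sheng showed that if the dimension $p$ is proportional to the sample size $n$, the best weighted average has relative efficiency $(n-kp)/(n-p)$. Could a different method do better with little communication? We prove that no one-round protocol with $o(p^2)$ bits per machine can.

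More generally, we find the exact optimal risk after every fixed number of interactive rounds, over all protocols with $o(p^2)$ bits. It is given by a finite-dimensional recursion, and it is attained by sending one vector per machine per round. The result covers elliptical designs whose entries have only a finite variance, any aspect ratios, and any signal strength. The threshold $p^2$ is sharp. Our main tool is a deterministic equivalent for random resolvents that survives conditioning on $o(p^2)$ arbitrary bits.
\end{abstract}

\section{Introduction}

Large datasets are often stored in pieces, on many machines or at many institutions. Moving information between the pieces is the expensive step. A statistician in this position has two budgets: the number of bits each machine may send, and the number of rounds of messages. What is the best accuracy that these budgets allow?

We study this question for linear regression with $n$ samples, $p$ parameters and $k$ machines, when $p$ is proportional to $n$. Our starting point is the main theorem of Dobriban and Sheng \cite{DS21}. It compares the best weighted average of the local ordinary least squares (OLS) estimators with OLS on the pooled data. The relative efficiency is $(n-kp)/(n-p)$, and there is a similar formula for elliptical designs. That theorem optimizes over $k$ scalar weights. It leaves open whether other messages, nonlinear aggregation, or longer messages would help, and what the best use of a second round is.

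Here we optimize over \emph{all} protocols. The main result is Theorem \ref{main}, and Table \ref{tab} shows its simplest case. The findings are as follows.

\begin{enumerate}
\item {\bf Averaging is optimal in one round.} The formula of \cite{DS21} is the minimax efficiency over all one-round protocols with $o(p^2)$ bits per machine.
\item {\bf Each further round has an exact value.} For every fixed $T$, the optimal risk after $T$ rounds comes from $T$ steps of an explicit recursion. The lower bound places no restriction on the form of the messages or on computation.
\item {\bf The range of budgets is sharp.} In the random-effects model, the optimal risk is the same for all budgets $B$ with $p\ll B\ll p^2$. For Gaussian designs we show that it is strictly larger when $B=O(p)$, and smaller by an amount of order $b$ when $B=bp^2$ with $b\le1$.
\item {\bf Two moments suffice.} The design entries need a finite variance, compared with $8+c$ moments in \cite{DS21}. Machines may also have fewer samples than parameters.
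\end{enumerate}

\begin{table}[h]
\renewcommand{\arraystretch}{2.1}
\centering
\caption{Best possible relative efficiency $e_T$ after $T$ rounds with $o(p^2)$ bits. The data have no scale variation and are split equally, with $\gamma=p/n<1/k$ and $k\ge2$.}
\label{tab}
\begin{tabular}{|c|c|}
\hline
Rounds & Optimal efficiency\\ \hline
$T=1$ & $\displaystyle e_1=\frac{n-kp}{n-p}$\\ \hline
$T\ge2$ & $\displaystyle \frac1{e_T}=1-\gamma+\frac{k\gamma}{e_T+(k-1)e_{T-1}}$\\ \hline
$T\to\infty$ & $\displaystyle \frac{1-e_{T+1}}{1-e_T}\to\frac{(k-1)\gamma}{k-\gamma}$\\ \hline
\end{tabular}
\end{table}

\section{Some related work}

The closest works are \cite{DS21} and its sequel \cite{DS20}, which finds the best weighted sum of local ridge estimators. Rosenblatt and Nadler \cite{RN} had shown earlier that averaging is not first-order efficient in high dimensions. These papers analyze given families of estimators.

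Lower bounds over all protocols appear in \cite{DJWZ,BGMNW,BHO}, among others. They determine rates, up to constant or logarithmic factors. The efficiencies studied here are themselves constant factors, so those bounds do not determine them. We follow Barnes, Han and \"Ozg\"ur \cite{BHO} in working with the score function of the transcript. The bit complexity of worst-case regression is studied in \cite{VWW,Ghadiri}.

Arjevani and Shamir \cite{AS} prove a one-round lower bound for worst-case quadratic objectives and budgets up to $p^2/128$ bits. Their idea, that a machine cannot describe its matrix in a direction it does not yet know, is also the intuition behind our result. Their multi-round bounds assume that the iterates lie in certain linear spans, and do not cover randomly partitioned data. They ask for multi-round bounds without a structural assumption. Theorem \ref{main} gives one, with the exact constant, for regression with random data. Other optimality theorems for iterative methods also restrict the algorithm, for instance to first-order methods \cite{CMW} or to matrix-vector queries \cite{DEM}.

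The protocol that attains our bound is a form of expectation propagation \cite{Minka,OW}, and we do not claim it as new. It is closely related to vector approximate message passing, whose risk is known to follow a state evolution for rotationally invariant designs \cite{RSF,Tak}. Distributed relatives appear in \cite{Xu,Tak2}. Our recursion is a version of the subordination iteration of free probability \cite{BB}. The new statement is that no protocol with $o(p^2)$ bits improves on it.

Two ingredients of the proof are borrowed. One is the use of transportation inequalities \cite{Marton,Tal} to couple a conditioned product measure with the original one. The other is the Gaussian smoothing device by which Ledoux, Nourdin and Peccati \cite{LNP} bound Fisher information through Stein kernels.

\section{General protocols and linear functionals}

Machine $i$ holds $n_i$ samples from the elliptical linear model
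$$Y_i=X_i\beta+\ep_i,\qquad X_i=\Gamma_i^{1/2}Z_i\Sigma^{1/2},\qquad \ep_i\sim\N(0,\sigma^2I_{n_i}).$$
The matrices $Z_i$ and the noise vectors are all independent, and $n=\sum_i n_i$. The loss is $\|A(\hat\beta-\beta)\|^2$ for a given nonzero matrix $A$. Put $Q=\Sigma^{-1/2}A^\top A\Sigma^{-1/2}$, and rescale $A$ so that $\tr Q=p$.

\begin{assumption}\label{ass}
The number $k$ is fixed, $p\to\infty$, and $p/n_i\to\gamma_i\in(0,\infty)$. Moreover:
\begin{enumerate}
\item The entries of the $Z_i$ are iid from a fixed distribution with mean zero and variance one.
\item Each $\Gamma_i$ is deterministic and diagonal, with entries in a fixed interval $[g_-,g_+]\subset(0,\infty)$. Their empirical distribution converges to $G_i$.
\item $\Sigma$ is positive definite, and the operator norm $\|Q\|$ is bounded.
\end{enumerate}
\end{assumption}

The pooled data have parameters $\gamma$ and $G$, where $1/\gamma=\sum_i1/\gamma_i$ and $G/\gamma=\sum_iG_i/\gamma_i$. We call the case $\Gamma_i=I$ the Marchenko-Pastur (MP) model.

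It is convenient to change coordinates. Let
$$\theta=\sqrt p\,\Sigma^{1/2}\beta/\sigma,\qquad W_i=\Gamma_i^{1/2}Z_i/\sqrt p,\qquad y_i=Y_i/\sigma=W_i\theta+\xi_i,$$
where $\xi_i$ is standard Gaussian. Write $D_i=(W_i,y_i)$, $S_i=W_i^\top W_i$ and $u_i=W_i^\top y_i$. The symbols $D,W,y,\xi$ without an index refer to the pooled data. With $\|x\|_Q^2=x^\top Qx$, the loss is $\sigma^2p^{-1}\|\htheta-\theta\|_Q^2$. We call $p^{-1}\E\|\htheta-\theta\|_Q^2$ the \emph{risk}. The expectation includes the design.

\subsection{Protocols}

In each round $t=1,\dots,T$, every machine $i$ posts a message $M_i^t$ on a public blackboard. The message is an arbitrary measurable function of $D_i$, of the posts $\Pi^{t-1}$ from earlier rounds, and of a shared random seed. The final estimate is a function of $\Pi^T$ and the seed. The protocol may depend on all model parameters other than $\beta$.

Each message lies in a fixed finite alphabet. The protocol has \emph{budget} $B$ if, for each machine, the base-two logarithms of its alphabet sizes sum to at most $B$. A server that has no data of its own can be simulated from the blackboard, so its broadcasts are free.

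We consider two optimal risks, each an infimum over $T$-round protocols with budget $B$.
\begin{itemize}
\item {\bf Random effects.} $\mathcal R_\lambda(T,B)$ is the Bayes risk for the prior $\theta\sim\N(0,\lambda^{-1}I)$. Here $1/\lambda$ is the signal-to-noise ratio.
\item {\bf Minimax.} $\mathcal M_r(T,B)$ is the minimax risk over $\Theta_r=\{\|\theta\|\le r\sqrt p\}$, that is, over $\|\Sigma^{1/2}\beta\|\le r\sigma$. We let $r\to\infty$. This is the finite-bit counterpart of the unrestricted $\beta$ in \cite{DS21}, since finitely many bits cannot give bounded risk on all of $\R^p$.
\end{itemize}

\subsection{Examples}
\begin{itemize}
\item {\bf Parameter estimation.} Take $A$ proportional to $I$. Then $\|Q\|$ is bounded if $\Sigma$ has bounded condition number.
\item {\bf Test error.} Take $A=\Sigma^{1/2}$, so that $Q=I$ for every $\Sigma$. The test error at a new point of unit scale is $\sigma^2(1+\text{risk})$.
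\end{itemize}

\section{Conditional deterministic equivalents}

For $K\ge0$ and $\ell\ge0$, define
$$\psi_i(K)=\frac1{\gamma_i}\int\frac{xK}{x+K}\,dG_i(x),\qquad F_i(\ell)=\text{the largest }\kappa\ge0\text{ with }\kappa=\psi_i(\kappa+\ell).$$
For $\ell>0$, the resolvent $(S_i+\ell I)^{-1}$ has the deterministic equivalent $m_i(\ell)I$, where $m_i(\ell)=1/(\ell+F_i(\ell))$. We need this equivalence to hold for an observer who has read the blackboard.

The error will depend on a number $b$, which measures information in units of $p^2$. We call $b$ \emph{admissible} if $b=0$, or if $b<\infty$ and the entries of the $Z_i$ are Gaussian. For random vectors in $\R^p$, we write
$$x\approx x'\quad\text{if}\quad\limsup_{p\to\infty}p^{-1}\E\|x-x'\|^2\le Cb.$$
For $p\times p$ matrices we use the same notation with the Frobenius norm. Throughout, $C$ and $c$ are positive constants that may change from line to line. They may depend on the model and on $\lambda,\ell,T$, but not on $p$, $b$ or the protocol. The relation $\approx$ is preserved by sums, by conditional expectations, and by multiplication with matrices of bounded operator norm.

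\begin{theorem}[Conditional deterministic equivalent]\label{cde}
Under Assumption \ref{ass}, fix $i$ and $\ell>0$, and let $R=(S_i+\ell I)^{-1}$. Let $U$ be any random element, and let $\MI$ denote mutual information. If $b=\limsup\MI(Z_i;U)/p^2$ is admissible, then
$$\E[R\mid U]\approx m_i(\ell)I.$$
\end{theorem}

See Section \ref{pf:cde} for the proof.

Now give $\theta$ the prior $\N(0,\lambda^{-1}I)$. Its posterior given all the data is $\N(\mu,P^{-1})$, where $P=\lambda I+\sum_jS_j$ and $\mu=P^{-1}\sum_ju_j$. The gradient of the log posterior density, or \emph{score}, is
\begin{equation}\label{score}
w=-P(\theta-\mu)=-\lambda\theta+\sum_js_j,\qquad s_j=u_j-S_j\theta=W_j^\top\xi_j.
\end{equation}
The score and the resolvent are strongly dependent. Still, the resolvent can be pulled out of conditional expectations as if it were a scalar.

\begin{theorem}[Product rule]\label{prod}
Let $R$ be as in Theorem \ref{cde}, and let $\lambda>0$. Let $\Pi$ be a function of $D$ with at most $N_p$ values. If $b=\limsup(\log N_p)/p^2$ is admissible, then
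$$\E[Rw\mid\theta,\Pi]\approx m_i(\ell)\,\E[w\mid\theta,\Pi].$$
\end{theorem}

See Section \ref{pf:prod} for the proof. Both bounds in our main theorem follow from this rule.

\section{Optimal efficiency}

For $\lambda\ge0$, start from $\kappa_i^0=0$ and define
\begin{equation}\label{rec}
\ell_i^t=\lambda+\sum_{j\ne i}\kappa_j^{t-1},\qquad\kappa_i^t=F_i(\ell_i^t),\qquad K_t(\lambda)=\lambda+\sum_i\kappa_i^t.
\end{equation}
One can read $\kappa_i^t$ as the precision that machine $i$ has contributed after $t$ rounds. Then $\ell_i^t$ is the precision available to it from other sources.

\begin{theorem}[Optimal risk after $T$ rounds]\label{main}
Under Assumption \ref{ass}, fix $T\ge1$ and let $B=o(p^2)$.
\begin{enumerate}
\item If $\lambda>0$ and $B/p\to\infty$, then $\mathcal R_\lambda(T,B)\to1/K_T(\lambda)$.
\item If $r\to\infty$ and $p\log r=o(B)$, then $\mathcal M_r(T,B)\to1/K_T(0)\in(0,\infty]$.
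\end{enumerate}
The corresponding lower bounds hold without the conditions $B/p\to\infty$ and $p\log r=o(B)$.
\end{theorem}

See Section \ref{pf:main} for the proof. The bound is attained by the following \emph{expectation propagation (EP) protocol}. Start from $a_i^0=0$. In round $t$, machine $i$ computes
\begin{equation}\label{ep}
h_i^t=\sum_{j\ne i}a_j^{t-1},\qquad\mu_i^t=(S_i+\ell_i^tI)^{-1}(u_i+h_i^t),
\end{equation}
and posts a rounded version $q(\mu_i^t)$. Everyone then sets
\begin{equation}\label{ep2}
a_i^t=(\kappa_i^t+\ell_i^t)\,q(\mu_i^t)-h_i^t,\qquad\text{and at the end}\qquad\htheta=\frac1{K_T}\sum_ia_i^T.
\end{equation}
Each step is a local ridge regression, as in the iterative method of \cite{DS21}. Here the penalty changes with the round, and its center leaves out the machine's own contribution.

Let $F$ be defined like $F_i$, but from the pooled parameters $(\gamma,G)$, and put $K_\infty(\lambda)=\lambda+F(\lambda)$. Then $1/K_\infty$ is the limiting risk of ridge regression on the pooled data, or of OLS when $\lambda=0$ and $\gamma<1$. The \emph{optimal relative efficiency} is therefore $K_T/K_\infty$.

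As in \cite{DS21}, let $f(\gamma,G)$, for $\gamma<1$, be the positive solution of $\int(1+fx)^{-1}dG(x)=1-\gamma$.

\begin{proposition}[Properties of the recursion]\label{props}
\
\begin{enumerate}
\item Each $F_i$ is continuous, bounded and strictly increasing. Moreover $F_i(0)=1/f(\gamma_i,G_i)$ if $\gamma_i<1$, and $F_i(0)=0$ otherwise.
\item If $\lambda>0$ or some $\gamma_i<1$, then $K_T\uparrow K_\infty$ as $T\to\infty$. If $k\ge2$ and all $\kappa_i^1>0$, the increase is strict.
\item In the MP model with $k\ge2$ and all $\gamma_i=k\gamma<1$, the efficiencies $e_T=K_T(0)/K_\infty(0)$ are as in Table \ref{tab}.
\end{enumerate}
\end{proposition}

See Section \ref{pf:props} for the proof.

\subsection{One-shot methods}

Take $T=1$ and $\lambda=0$, with all $\gamma_i<1$. The EP protocol then averages the local OLS estimators with weights proportional to $1/f(\gamma_i,G_i)$. Theorem \ref{main} and Proposition \ref{props} give the following.

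\begin{corollary}[Optimality of averaging]
Under the conditions of part 2 of Theorem \ref{main}, suppose that all $\gamma_i<1$. The minimax relative efficiency over all one-round protocols is
$$f(\gamma,G)\sum_{i=1}^k\frac1{f(\gamma_i,G_i)},$$
and weighted averaging attains it. In the MP model it equals $(1-k\gamma)/(1-\gamma)$.
\end{corollary}

This is the formula of \cite{DS21}. Apart from the rounding grid, averaging does not use $\Sigma$, so knowing $\Sigma$ brings no gain. For $\lambda>0$, the one-round EP protocol is a weighted sum of local ridge estimators. So when $\Sigma=I$, the optimally tuned estimator of \cite{DS20} is also optimal among all one-round protocols with $o(p^2)$ bits.

In one round, the number of machines can grow with $p$.

\begin{proposition}[Many machines]\label{many}
In the MP model, allow any $k\le e^p$, with all $p/n_i$ in a fixed compact subset of $(0,1)$. If $B=o(p^2)$ and $r\to\infty$, then
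$$\mathcal M_r(1,B)\ge(1-o(1))\,\frac p{n-kp}.$$
\end{proposition}

See Section \ref{pf:many} for the proof. For Gaussian entries, $\E S_i^{-1}=pI/(n_i-p-1)$. Weighted averaging, before rounding, thus has the matching risk $p/(n-kp-k)$.

\subsection{Multi-shot methods}

A few rounds recover most of the loss. For eight equal machines and $\gamma=0.1$, the optimal efficiencies after one to four rounds are $0.222$, $0.807$, $0.980$ and $0.998$. No method with $o(p^2)$ bits can exceed these values. This applies to gradient methods, ADMM and approximate Newton methods alike.

The situation is different if every machine has $\gamma_i\ge1$. Then $K_T(0)=0$ for all $T$. No fixed number of rounds achieves bounded minimax risk, even when the pooled sample size is much larger than $p$.

\section{Insights on the number of bits}

Theorem \ref{main} says that the risk does not depend on the budget when $p\ll B\ll p^2$. Neither end of this range can be extended.

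\begin{theorem}[Budgets outside the range]\label{sharp}
Under Assumption \ref{ass}, let the entries be Gaussian, and let $Q=I$, $\lambda>0$ and $k\ge2$. Fix $T\ge1$.
\begin{enumerate}
\item If $B=O(p)$, then $\liminf\mathcal R_\lambda(T,B)>1/K_T(\lambda)$.
\item For each $0<b\le1$ and all large $p$,
$$cb\le\frac1{K_T(\lambda)}-\mathcal R_\lambda(T,bp^2)\le Cb.$$
\item If all $\gamma_i<1$, then for each $b>0$ and all large $p$,
$$c\,2^{-4b}\le\mathcal R_\lambda(1,bp^2)-\frac1{K_\infty(\lambda)}\le C\,2^{-4b}.$$
\end{enumerate}
\end{theorem}

See Section \ref{pf:sharp} for the proof. By part 3, one round achieves full efficiency if and only if $B/p^2\to\infty$.

Some questions remain open. At budgets of order $p^2$, we determine the risk only up to the constants above. For $T\ge2$ or $\lambda>0$, the EP protocol uses $\Sigma$. When $\Sigma$ is unknown our lower bounds still hold, but we do not show that they are attained. Finally, the condition on $Q$ excludes a single prescribed coordinate of $\beta$.

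\appendix
\numberwithin{equation}{section}

\section{Results used in the proofs}

We use the following published results.

\begin{enumerate}
\item[(F1)] \cite{SB}. Under Assumption \ref{ass}, $p^{-1}\tr(S_i+\ell I)^{-1}\to m_i(\ell)$ in probability for each $\ell>0$. The same holds for the pooled data.
\item[(F2)] \cite{Marton,Tal}; see also \cite[Chapter 8]{BLM}. Let $\nu_0$ be a product probability measure on $\R^N$, and let $\nu$ be any probability measure. There is a coupling in which the expected number of differing coordinates is at most $(N\,\mathrm{KL}(\nu\|\nu_0)/2)^{1/2}$. If $\nu_0$ is standard Gaussian, there is a coupling with expected squared distance at most $2\,\mathrm{KL}(\nu\|\nu_0)$.
\item[(F3)] \cite[Theorem 1.1]{RV}. Take an $N\times N$ matrix with iid entries of mean zero and variance one, and $0<\ep\le1/6$. With probability at least $1-7e^{-\ep N/12}$, setting some $\ep N\times\ep N$ submatrix to zero leaves operator norm at most $C\ep^{-1/2}\log(1/\ep)\sqrt N$.
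\item[(F4)] \cite[Theorem 1]{Tik}. Take an $N\times p$ matrix with iid entries from a fixed nonconstant distribution, where $N/p$ is bounded below by a constant larger than one. For large $N$, its least singular value exceeds $c\sqrt N$ with probability at least $1-e^{-cN}$.
\item[(F5)] \cite{DSz}. An $N\times p$ standard Gaussian matrix has norm at most $\sqrt N+\sqrt p+t$ with probability at least $1-e^{-t^2/2}$.
\end{enumerate}

We also use a standard volume bound:
\begin{equation}\label{count}
\#\{x\in\mathbb Z^d:\|x\|\le\rho\sqrt d\}\le(5\rho+3)^d.
\end{equation}
It holds because the unit cubes centered at these points lie in a ball of radius $(\rho+\frac12)\sqrt d$.

\section{Proof of Theorem \ref{cde}}\label{pf:cde}

Write $m=m_i(\ell)$.

{\bf The mean.} The columns of $Z_i$ are exchangeable, so $\E R=\alpha I+\alpha'\mathbf 1\mathbf 1^\top/p$ for two scalars $\alpha,\alpha'$. They are bounded because $\|R\|\le1/\ell$. By (F1) and bounded convergence, $\alpha\to m$. Hence $\|\E R-mI\|_F^2=o(p)$.

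{\bf Coupling.} Apply (F2) to the conditional law of $Z_i$ given $U$. This produces a matrix $Z'$ with the law of $Z_i$ that is independent of $U$. The expected KL divergence is $\MI(Z_i;U)$. In the Gaussian case we obtain $\E\|Z_i-Z'\|_F^2\le2\MI(Z_i;U)$.

In the general case $b=0$. By Jensen's inequality, the expected number of differing entries is then $o(p^2)$. For any level $L$,
$$(z-z')^2\le4L^2\mathbf 1\{z\ne z'\}+2z^2\mathbf 1\{|z|>L\}+2z'^2\mathbf 1\{|z'|>L\}.$$
Sum over the entries, let $p\to\infty$, and then let $L\to\infty$. This gives $\E\|Z_i-Z'\|_F^2=o(p^2)$. In both cases, $\limsup p^{-2}\E\|Z_i-Z'\|_F^2\le2b$.

{\bf Lipschitz bound.} Let $W'$ and $R'$ be built from $Z'$ as $W_i$ and $R$ are built from $Z_i$. Then
$$R-R'=R(W'-W_i)^\top W'R'+RW_i^\top(W'-W_i)R'.$$
The norms $\|W'R'\|$ and $\|RW_i^\top\|$ are at most $1/(2\sqrt\ell)$. Therefore
$$\|R-R'\|_F^2\le\ell^{-3}\|W_i-W'\|_F^2\le\ell^{-3}g_+p^{-1}\|Z_i-Z'\|_F^2.$$
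Since $\E[R\mid U]-\E R=\E[R-R'\mid U]$, Jensen's inequality finishes the proof. \qed

\section{Proof of Theorem \ref{prod}}\label{pf:prod}

Let $H=R-m_i(\ell)I$, so that $\|H\|\le1/\ell$. We must show that $\E[Hw\mid\theta,\Pi]\approx0$.

For $J\subset\{1,\dots,p\}$, let $I_J$ be the coordinate projection. Fix $L>0$. Let $J=J(W)$ be a largest set with $\|I_JPI_J\|\le L$, with ties broken by a fixed rule. We split $w=I_Jw+I_{J^c}w$.

{\bf Step 1: Extracting independent noise.} Put $\tau=1/(2L)$. The bound $\|I_JPI_J\|\le L$ is equivalent to $P^{1/2}I_JP^{1/2}\preceq LI$, that is, to $I_J\preceq LP^{-1}$. Hence $V=P^{-1}-\tau I_J$ satisfies $P^{-1}/2\preceq V\preceq P^{-1}$. We may therefore realize the joint law of $(D,\theta)$ as
$$\theta=\tilde\theta+\sqrt\tau\,I_Jz,\qquad\tilde\theta\mid D\sim\N(\mu,V),$$
where $z\sim\N(0,I)$ is independent of $(D,\tilde\theta)$. Given $D$, the pair $(z,\theta)$ is jointly Gaussian, so
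$$\E[z\mid D,\theta]=\sqrt\tau\,I_JP(\theta-\mu)=-\sqrt\tau\,I_Jw.$$
Since $H$ and $\Pi$ are functions of $D$, it follows that
$$\E[HI_Jw\mid\theta,\Pi]=-\tau^{-1/2}\,\E[Hz\mid\theta,\Pi].$$

Let $U=(\tilde\theta,\Pi,J)$. The pair $(\theta,\Pi)$ is a function of $(U,z)$. Also $z$ is independent of $(H,U)$, so $\E[Hz\mid U,z]=\E[H\mid U]z$. By Jensen's inequality,
\begin{equation}\label{good}
\E\big\|\E[HI_Jw\mid\theta,\Pi]\big\|^2\le2L\,\E\big\|\E[H\mid U]z\big\|^2=2L\,\E\big\|\E[H\mid U]\big\|_F^2.
\end{equation}

{\bf Step 2: The information in $U$.} We have $\MI(Z_i;U)\le\MI(D;\tilde\theta)+\log N_p+p\log2$. Comparing the conditional law of $\tilde\theta$ with $\N(0,\lambda^{-1}I)$ gives
$$\MI(D;\tilde\theta)\le\tfrac12\E\big[\lambda(\tr V+\|\mu\|^2)-p-\log\det(\lambda V)\big].$$
Here $\E(\tr V+\|\mu\|^2)\le\E\|\theta\|^2=p/\lambda$, and $V\succeq P^{-1}/2$. By concavity of the logarithm,
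$$\MI(D;\tilde\theta)\le\tfrac12\E\log\det(2P/\lambda)\le\frac p2\log\frac{2\,\E\tr P}{\lambda p}=O(p).$$
So Theorem \ref{cde} applies to $U$. The right side of \eqref{good} is thus at most $CLbp+o(p)$.

{\bf Step 3: The remaining coordinates.} Given $D$, the vector $w$ has mean zero and covariance $P$. Let $Z$ be the pooled $n\times p$ matrix of iid entries, and let $\omega_j=n^{-1}\sum_aZ_{aj}^2$. Then $P_{jj}\le\lambda+C\omega_j$. By the law of large numbers, $\E|\omega_j-1|\to0$, and this quantity does not depend on $j$. Hence
\begin{equation}\label{bad}
\E\|HI_{J^c}w\|^2\le\ell^{-2}\,\E\sum_{j\notin J}P_{jj}\le C\,\E|J^c|+o(p).
\end{equation}

In the Gaussian case, (F5) gives a constant $L$ with $\PP(\|P\|\le L)\to1$. Then $\E|J^c|=o(p)$, and \eqref{good} and \eqref{bad} prove the claim.

In the general case $b=0$. Fix $0<\ep\le1/6$. Embed $Z$ in a square iid matrix of size $\max(n,p)$, apply (F3), and discard the columns of the exceptional submatrix. This gives a level $L=L(\ep)$ for which $\E|J^c|\le C\ep p+o(p)$. For this fixed $L$, the bound \eqref{good} is $o(p)$. Thus $\limsup p^{-1}\E\|\E[Hw\mid\theta,\Pi]\|^2\le C\ep$, and we let $\ep\to0$. \qed

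\section{Proof of Theorem \ref{main}}\label{pf:main}

\subsection{Rounding}

Let $0<\delta\le1$. If $\|x\|\le\sqrt p/\delta$, define $q(x)$ by rounding each coordinate toward zero to a multiple of $\delta$. Otherwise put $q(x)=0$. By \eqref{count}, the EP protocol has budget at most $Tp\log_2(8/\delta^2)$.

Let $\lambda>0$. For $\ell\ge\lambda$, the matrices $(S_i+\ell I)^{-1}$, $(S_i+\ell I)^{-1}S_i$ and $(S_i+\ell I)^{-1}W_i^\top$ have bounded norm, whatever $W_i$ is. Also $\|q(x)\|\le\|x\|$. By induction on $t$,
\begin{equation}\label{bound}
\|\mu_i^t\|+\|a_i^t\|\le C(\|\theta\|+\|\xi\|).
\end{equation}
Consequently
\begin{equation}\label{round}
\E\|q(\mu_i^t)-\mu_i^t\|^2\le\delta^2p+\delta^2p^{-1}\E\|\mu_i^t\|^4\le C\delta^2p.
\end{equation}

Without rounding, the output is a linear function $\mathcal L_\lambda y$ of the responses, where the matrix $\mathcal L_\lambda$ depends on $W$. The bounds \eqref{bound} and \eqref{round} hold for the unrounded iterates too. The updates are Lipschitz in $h_i^t$, so $\E\|\htheta-\mathcal L_\lambda y\|^2\le C\delta^2p$.

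\subsection{The score given the transcript}

The next lemma shows that once the EP messages are posted, any other messages leave the conditional score essentially unchanged.

\begin{lemma}\label{key}
Let $\lambda>0$ and $\delta\to0$. Consider a deterministic protocol in which each post $M_i^t$ includes the EP message $q(\mu_i^t)$, together with anything else. Suppose $b=\limsup B/p^2$ is admissible, and put $\phi_i^t=\E[s_i\mid\theta,\Pi^t]$. Then, for all $i$ and $0\le t\le T$,
$$\phi_i^t\approx a_i^t-\kappa_i^t\theta.$$
\end{lemma}

\begin{proof}
Both sides vanish at $t=0$. Assume the claim at time $t-1$, and fix $i$.

For each value $\pi$, the event $\{\Pi^{t-1}=\pi\}$ is an intersection of $k$ events, the $j$-th of which depends only on $D_j$. The $D_j$ are independent given $\theta$. So they are also independent given $(\theta,\Pi^{t-1})$. Define the $\sigma$-fields
$$\mathcal G=\sigma(\theta,\Pi^{t-1},M_i^t)\ \subset\ \mathcal H=\sigma(\theta,\Pi^{t-1},D_i).$$
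Each $s_j$ is a function of $(\theta,D_j)$, and each $M_j^t$ is a function of $(\Pi^{t-1},D_j)$. Conditional independence therefore gives $\E[s_i\mid\mathcal G]=\phi_i^t$, and $\E[s_j\mid\mathcal H]=\phi_j^{t-1}$ for $j\ne i$. Let $\chi=-\lambda\theta+\sum_{j\ne i}\phi_j^{t-1}$, which is $\mathcal G$-measurable. By \eqref{score},
$$\E[w\mid\mathcal H]=s_i+\chi,\qquad\E[w\mid\mathcal G]=\phi_i^t+\chi.$$

Abbreviate $\ell=\ell_i^t$, $\kappa=\kappa_i^t$, $h=h_i^t$ and $R=(S_i+\ell I)^{-1}$. The induction hypothesis gives $\chi\approx h-\ell\theta$. Since $R$ is $\mathcal H$-measurable and bounded, \eqref{round} yields
$$\E[Rw\mid\mathcal H]=R(s_i+\chi)\approx R\big(u_i+h-(S_i+\ell I)\theta\big)=\mu_i^t-\theta\approx q(\mu_i^t)-\theta.$$
The last vector is $\mathcal G$-measurable, so $\E[Rw\mid\mathcal G]\approx q(\mu_i^t)-\theta$.

On the other hand, apply Theorem \ref{prod} to the statistic $(\Pi^{t-1},M_i^t)$, which has at most $2^{kB}$ values. It gives $\E[Rw\mid\mathcal G]\approx(\phi_i^t+\chi)/(\kappa+\ell)$. Comparing the two expressions,
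$$\phi_i^t\approx(\kappa+\ell)\big(q(\mu_i^t)-\theta\big)-h+\ell\theta=a_i^t-\kappa\theta.\qedhere$$
\end{proof}

Summing over $i$, we obtain
\begin{equation}\label{v}
v:=\E[w\mid\theta,\Pi^T]\approx K_T(\htheta-\theta).
\end{equation}
By \eqref{score}, $\E[w\mid D]=0$ and $\E[w\theta^\top\mid D]=-I$. So for every estimator $\check\theta$ that is a function of $\Pi^T$,
\begin{equation}\label{ibp}
\E[v\mid\Pi^T]=0,\qquad\E\big[(\check\theta-\theta)^\top Qv\big]=\tr Q=p.
\end{equation}

\subsection{The random-effects model}

{\bf Upper bound.} Run the EP protocol alone. Since $B/p\to\infty$, we can let $\delta\to0$ slowly enough to stay within the budget. Here $b=0$. Substitute \eqref{v} into the second identity of \eqref{ibp}, with $\check\theta=\htheta$. By \eqref{bound} and the Cauchy-Schwarz inequality, the error is $o(p)$. Thus
\begin{equation}\label{eprisk}
p^{-1}\E\|\htheta-\theta\|_Q^2\to1/K_T.
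\end{equation}

{\bf Lower bound.} Take any protocol with an admissible $b=\limsup B/p^2$, and let $\check\theta$ be its output. Fixing the seed at a favorable value, we may assume that it is deterministic. Run the EP protocol alongside it with $\delta=1/p$. This adds $O(p\log p)$ bits and does not change $b$.

Let $\bar\theta=\E[\theta\mid\Pi^T]$ be the posterior mean given the combined transcript. Condition \eqref{v} on $\Pi^T$ and use the first identity of \eqref{ibp}. This gives $\bar\theta\approx\htheta$. Both $\check\theta$ and $\htheta$ are functions of $\Pi^T$, so the Pythagorean identity gives
\begin{equation}\label{pyth}
\E\|\check\theta-\theta\|_Q^2=\E\|\htheta-\theta\|_Q^2-\E\|\htheta-\bar\theta\|_Q^2+\E\|\check\theta-\bar\theta\|_Q^2.
\end{equation}
By \eqref{eprisk},
\begin{equation}\label{lower}
\liminf\mathcal R_\lambda(T,B)\ge1/K_T(\lambda)-Cb.
\end{equation}
The case $b=0$ completes the proof of part 1.

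\subsection{The minimax lower bound}

Replace any estimate by a nearest point of $\Theta_r$ in the seminorm $\|\cdot\|_Q$. Since $\Theta_r$ is convex, this does not increase the loss when $\theta\in\Theta_r$. Therefore, under the Gaussian prior,
\begin{equation}\label{transfer}
\mathcal R_\lambda(T,B)\le\mathcal M_r(T,B)+4\|Q\|\,p^{-1}\E\big[\|\theta\|^2\,\mathbf 1\{\|\theta\|>r\sqrt p\}\big].
\end{equation}
For fixed $\lambda$ and $r\to\infty$, the last term is eventually below $e^{-2p}$. Hence $\liminf\mathcal M_r\ge1/K_T(\lambda)$. Let $\lambda\to0$ and use the continuity of the $F_i$.

\subsection{The minimax upper bound}

If all $\gamma_i\ge1$, then $K_T(0)=0$ and there is nothing left to prove. So suppose that some $\gamma_i<1$.

{\bf A modified protocol.} Let the machines with $\gamma_i\ge1$ stay silent in round one, with $a_i^1=0$ and $\kappa_i^1=0$. Denote the resulting total precision by $K_T'(\lambda)$. It is continuous in $\lambda$, and $K_T'(0)=K_T(0)$ because $F_i(0)=0$ for the silent machines. At a silent step $\phi_i^1=0$, so the proofs of Lemma \ref{key} and \eqref{eprisk} apply unchanged. Thus for $\lambda>0$, the unrounded output $\mathcal L_\lambda y$ of this protocol has limiting Bayes risk $1/K_T'(\lambda)$.

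{\bf Passing to $\lambda=0$.} Let $\mathcal E$ be the event that $S_i\succeq cI$ for all $i$ with $\gamma_i<1$. By (F4), $\PP(\mathcal E^c)\le e^{-cp}$ for a suitable $c$. A machine with $\gamma_i\ge1$ speaks only when $t\ge2$, and then $\ell_i^t$ is bounded away from zero.

So on $\mathcal E$, every matrix $S_i+\ell_i^tI$ that gets inverted is bounded below, uniformly in $\lambda\in[0,1]$. The matrices $(S_i+\ell_i^tI)^{-1}$ and $(S_i+\ell_i^tI)^{-1}W_i^\top$ are then bounded, and continuous in $\lambda$ uniformly in $W$ and $p$. Hence $\|\mathcal L_\lambda-\mathcal L_0\|\le\ep(\lambda)$ on $\mathcal E$, where $\ep(\lambda)\to0$ as $\lambda\to0$.

If $\lambda=0$ and $\xi=0$, induction gives $\mu_i^t=\theta$ and $a_i^t=\kappa_i^t\theta$ in the unrounded protocol. By linearity, on $\mathcal E$ we have $\mathcal L_0y-\theta=\mathcal L_0\xi$ and $\|\mu_i^t-\theta\|\le C\|\xi\|$ for every $\theta$. Under the Gaussian prior, $\E\|\mathcal L_\lambda\xi\|_Q^2\le\E\|\mathcal L_\lambda y-\theta\|_Q^2$. Letting $p\to\infty$ and then $\lambda\to0$,
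\begin{equation}\label{flat}
\limsup p^{-1}\E\big[\|\mathcal L_0\xi\|_Q^2\,\mathbf 1_{\mathcal E}\big]\le1/K_T(0).
\end{equation}

{\bf Rounding.} Run the modified protocol with $\lambda=0$ and $\delta=1/(2r)$. A machine posts zero if its matrix is singular. Project the output onto $\Theta_r$ as above. The budget used is $Tp\log_2(32r^2)$, which is at most $B$ for large $p$.

Fix $\theta\in\Theta_r$, and consider the event $\mathcal E\cap\{\|\xi\|^2\le2n\}$. There the unrounded iterates have norm at most $(r+C)\sqrt p$. By induction, the rounded iterates stay within $C\delta\sqrt p$ of them and never reach the cutoff $2r\sqrt p$. So by \eqref{flat}, this event contributes at most $1/K_T(0)+o(1)$ to the risk, uniformly in $\theta$.

The complement contributes at most $Cr^2e^{-cp}$. This tends to zero because $\log r=o(B/p)=o(p)$. \qed

\section{Proof of Proposition \ref{props}}\label{pf:props}

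{\bf Part 1.} The function $K\mapsto K-\psi_i(K)$ is strictly convex and tends to infinity. At zero it vanishes and has slope $1-1/\gamma_i$. Its largest root is $F_i(0)$. This root is zero if $\gamma_i\ge1$. Otherwise it solves $\int x/(x+K)\,dG_i(x)=\gamma_i$, which gives $K=1/f(\gamma_i,G_i)$.

The function is an increasing homeomorphism from $[F_i(0),\infty)$ onto $[0,\infty)$, with inverse $\ell\mapsto\ell+F_i(\ell)$. Now $F_i(\ell)=\psi_i(\ell+F_i(\ell))$, and $\psi_i$ is continuous, bounded and strictly increasing. The claims follow.

{\bf Part 2.} By induction, each $\kappa_i^t$ is nondecreasing in $t$. Under the extra conditions, it is strictly increasing. Being bounded, it has a limit $\kappa_i$.

Let $K=\lambda+\sum_i\kappa_i$, which is positive. Passing to the limit in \eqref{rec} gives $\kappa_i=\psi_i(K)$. So $K-\sum_i\psi_i(K)=\lambda$. The sum $\sum_i\psi_i$ is the function $\psi$ of the pooled data, and this equation has a unique positive solution. Hence $K=K_\infty$.

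{\bf Part 3.} Here $\psi_i(K)=K/(k\gamma(1+K))$ and $K_\infty(0)=1/\gamma-1$. Substituting $\kappa_i^t=e_t(1/\gamma-1)/k$ into \eqref{rec} gives
$$\frac1{e_t}=1-\gamma+\frac{k\gamma}{e_t+(k-1)e_{t-1}},\qquad e_0=0.$$
At $t=1$ this gives $e_1=(1-k\gamma)/(1-\gamma)$. By part 2, $e_t$ increases strictly to one. Implicit differentiation at $e_t=e_{t-1}=1$ gives $de_t/de_{t-1}=(k-1)\gamma/(k-\gamma)$. \qed

\section{Proof of Proposition \ref{many}}\label{pf:many}

Fix $\lambda\in(0,1)$ and a deterministic one-round protocol. Append $q(\mu_i^1)$, with $\delta=1/p$, to each post. Let $\phi_i=\E[s_i\mid\theta,M_i^1]$, and let $F_i$ be computed with $\gamma_i=p/n_i$.

Apply \eqref{v} and \eqref{eprisk} to machine $i$ alone. They give $p^{-1}\E\|\phi_i-\lambda\theta\|_Q^2=\lambda+F_i(\lambda)+o(1)$. The error is uniform in $i$. Otherwise we could pick a worst machine for each $p$, pass to a subsequence along which its aspect ratio converges, and reach a contradiction. Since $\E[\phi_i\mid\theta]=0$, we get $p^{-1}\E\|\phi_i\|_Q^2=F_i(\lambda)+o(1)$.

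In the MP model, the equation defining $F_i$ can be written as
$$F_i(\lambda)=\frac{n_i}p-1+\frac\lambda{\lambda+F_i(\lambda)}.$$
Hence $F_i(\lambda)\le n_i/p-1+C\lambda$.

Given $\theta$, the $\phi_i$ are independent and centered. So the terms of $v=-\lambda\theta+\sum_i\phi_i$ are orthogonal. Using $(n-kp)/p\ge ck$, we obtain
$$p^{-1}\E\|v\|_Q^2\le(1+C\lambda+o(1))\,(n-kp)/p.$$
By \eqref{ibp} and Cauchy-Schwarz, every estimator satisfies $\E\|\check\theta-\theta\|_Q^2\ge p^2/\E\|v\|_Q^2$. This is the van Trees inequality.

Finally apply \eqref{transfer}. Its remainder is at most $e^{-2p}$, which is negligible compared with $p/(n-kp)\ge ce^{-p}$. Let $\lambda\to0$. \qed

\section{Proof of Theorem \ref{sharp}}\label{pf:sharp}

Throughout, $q$ uses $\delta=1/p$. By (F5), there is a constant $L$ such that $\mathcal E=\{\max_i\|S_i\|\le L\}$ has probability tending to one. Each machine can report its own part of this event with one bit. The vectors $\mu$, $\htheta$ and $u_i$ have fourth moments $O(p^2)$. Their squared norms therefore contribute $o(p)$ on $\mathcal E^c$, and $\E\|q(u_i)-u_i\|^2=o(p)$.

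By (F1), any estimator based on the data satisfies
\begin{equation}\label{excess}
\E\|\check\theta-\theta\|^2=\E\tr P^{-1}+\E\|\check\theta-\mu\|^2=p/K_\infty+\E\|\check\theta-\mu\|^2+o(p).
\end{equation}

\subsection{Part 1}

Take a deterministic protocol with $B=O(p)$. Its output $\check\theta$ has at most $2^{kB}$ values. We have $\bar\theta\approx\htheta\approx\mathcal L_\lambda y$ with $b=0$. By \eqref{pyth}, it suffices to show that $\liminf p^{-1}\E\|\check\theta-\mathcal L_\lambda y\|^2>0$.

Given $W$, the vector $\mathcal L_\lambda y$ is centered Gaussian. Its covariance $V$ satisfies $\|V\|\le C$, by \eqref{bound}. Moreover,
$$\E\tr V=\E\|\bar\theta\|^2+o(p)=p(1/\lambda-1/K_T)+o(p)\ge cp.$$
So with probability at least $c$, the matrix $V$ has at least $d=\lceil cp\rceil$ eigenvalues above $c$, after decreasing $c$. On this event, project onto the corresponding eigenvectors. The Gaussian rate-distortion bound \cite[Chapter 10]{CT} then gives
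$$\E\big[\|\check\theta-\mathcal L_\lambda y\|^2\mid W\big]\ge cd\,2^{-2kB/d}.$$
This is of order $p$.

\subsection{Part 2}

The upper bound on the gain is \eqref{lower}. For the lower bound, we improve on the EP output $\htheta$.

Split the coordinates into $N$ blocks of size at most $\lceil p/N\rceil$, and choose one block uniformly using the seed. In addition to its EP messages, machine $i$ posts $q(u_i)$. If $\|S_i\|\le L$, it also posts the columns of $S_i$ in the chosen block. Each entry is rounded to $p^{-1/2}\mathbb Z$, independently and without bias. By \eqref{count}, a column costs at most $Cp$ bits. So $N=\lceil C/b\rceil$ keeps the total within $bp^2$ for large $p$.

Let $\tilde S_i$ be $N$ times the posted columns, with zeros elsewhere. On $\mathcal E$, for any vector $x$ that is a function of $D$,
$$\E[\tilde S_i\mid D]=S_i,\qquad\E\big[\|\tilde S_ix\|^2\mid D\big]\le N(L^2+1)\|x\|^2.$$
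Define
$$\zeta=\mathbf 1_{\mathcal E}\Big(\sum_i\big(q(u_i)-\tilde S_i\htheta\big)-\lambda\htheta\Big).$$
Then $\E\|\zeta\|^2\le CNp$. Also $\E[\zeta\mid D]$ equals $\mathbf 1_{\mathcal E}P(\mu-\htheta)$, up to a term of mean square $o(p)$.

Let $\Delta=1/K_T-1/K_\infty$, which is positive by Proposition \ref{props}. By \eqref{eprisk} and \eqref{excess}, $\E\|\mu-\htheta\|^2=\Delta p+o(p)$. Since $P\succeq\lambda I$,
$$\E\big[\zeta^\top(\theta-\htheta)\big]=\E\big[\E[\zeta\mid D]^\top(\mu-\htheta)\big]\ge\lambda\Delta p-o(p).$$
Take $\alpha=\lambda\Delta/(CN)$. The estimator $\htheta+\alpha\zeta$ has risk at most $1/K_T-\lambda^2\Delta^2/(CN)+o(1)$. The gain is at least $cb$.

\subsection{Part 3}

{\bf Upper bound.} For $b<3$, the zero estimator suffices. For $b\ge3$, put $\ep=26L\,2^{-2b}$, so that $\ep\le L$. Machine $i$ posts $q(u_i)$. If $\|S_i\|\le L$, it also posts the $d=p(p+1)/2$ distinct entries of $S_i$, rounded toward zero to $\ep p^{-1/2}\mathbb Z$. By \eqref{count}, these have at most $(13L/\ep)^d=2^{(2b-1)d}$ values. This fits the budget for large $p$.

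Project the rounded matrix onto the positive semidefinite cone, and call the result $\tilde S_i$. Then $\|\tilde S_i-S_i\|_F^2\le\ep^2p$. Let $\tilde P=\lambda I+\sum_i\tilde S_i$. Output $\tilde P^{-1}\sum_iq(u_i)$ on $\mathcal E$, and zero otherwise. We have
$$\tilde P^{-1}\sum_iu_i-\mu=\tilde P^{-1}(P-\tilde P)\mu.$$
Given $W$, the vector $\mu$ is centered with covariance at most $\lambda^{-1}I$. Hence $\E\|\check\theta-\mu\|^2\le\lambda^{-3}k^2\ep^2p+o(p)$. Now apply \eqref{excess}.

{\bf Lower bound.} Take a deterministic protocol, and reveal $D_2,\dots,D_k$ for free. Put
$$S'=\sum_{j\ge2}S_j,\qquad u'=\sum_{j\ge2}u_j=S'\theta+S'^{1/2}z.$$
Here $z\sim\N(0,I)$ is independent of $(\theta,D_1,S')$. By sufficiency, the best estimator $\check\theta$ is a function of $(M_1^1,S',u')$.

Condition on $(\theta,D_1,S')$, and write $\E_z$ for the expectation over $z$. The vector $\mu$ is a constant plus $P^{-1}S'^{1/2}z$. Bessel's inequality, applied to the coordinates of $z$, gives
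\begin{equation}\label{bessel}
\E_z\|\check\theta-\mu\|^2\ge\|\Xi-P^{-1}S'^{1/2}\|_F^2,\qquad\Xi=\E_z[\check\theta z^\top].
\end{equation}
The matrix $\Xi$ is a function of $(M_1^1,\theta,S')$. So given $(\theta,S')$, it has at most $2^{bp^2}$ values, while $W_1$ keeps its original law.

By (F4) and (F5), with probability tending to one, $c_0I\preceq S_j\preceq LI$ for all $j$, where $c_0>0$ is a constant. Fix $(\theta,S')$ with $c_0I\preceq S'\preceq kLI$, and fix a value of $\Xi$. Consider the matrices $S_1$ with $c_0I\preceq S_1\preceq LI$ for which the right side of \eqref{bessel} is at most $\ep^2p$. By the resolvent identity, any two of them are within Frobenius distance $C\ep\sqrt p$.

We claim that for every fixed matrix $S^0$ and every $\ep>0$, with $d=p(p-1)/2$,
\begin{equation}\label{smallball}
\PP\big(S_1\succeq c_0I,\ \|S_1-S^0\|_F\le\ep\sqrt p\big)\le(C\ep)^d.
\end{equation}
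Let $S_{<j}$ be the leading $(j-1)\times(j-1)$ block of $S_1$. Let $x_j\in\R^{j-1}$ be the part of column $j$ of $S_1-S^0$ above the diagonal. The indicator of the event in \eqref{smallball} is at most
$$e^d\prod_{j=2}^p\mathbf 1\{S_{<j}\succeq c_0I\}\exp\Big(-\frac{d\,\|x_j\|^2}{\ep^2p}\Big).$$
Given the first $j-1$ columns of $W_1$, the vector $x_j$ is Gaussian with covariance at least $g_-S_{<j}/p$. Bounding its density by its maximum, the conditional mean of the $j$-th factor is at most
$$\Big(\frac p{2\pi g_-c_0}\Big)^{(j-1)/2}\Big(\frac{\pi\ep^2p}d\Big)^{(j-1)/2}\le(C\ep)^{j-1}.$$
Integrating out the columns from last to first proves \eqref{smallball}.

Now take a union bound over the values of $\Xi$. The right side of \eqref{bessel} is at most $\ep^2p$ with probability at most $2^{bp^2}(C\ep)^d+o(1)$. Choose $\ep$ with $C\ep=2^{-2b-1}$, so that this probability tends to zero. Then $\E\|\check\theta-\mu\|^2\ge c\,2^{-4b}p$ for large $p$, and \eqref{excess} finishes the proof. \qed

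{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{AS} Y. Arjevani and O. Shamir. Communication complexity of distributed convex learning and optimization. \emph{NeurIPS}, 2015.
\bibitem{BHO} L. P. Barnes, Y. Han and A. \"Ozg\"ur. Lower bounds for learning distributions under communication constraints via Fisher information. \emph{J. Mach. Learn. Res.} 21, 2020.
\bibitem{BB} S. T. Belinschi and H. Bercovici. A new approach to subordination results in free probability. \emph{J. Anal. Math.} 101, 2007.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{BGMNW} M. Braverman, A. Garg, T. Ma, H. L. Nguyen and D. P. Woodruff. Communication lower bounds for statistical estimation problems via a distributed data processing inequality. \emph{STOC}, 2016.
\bibitem{CMW} M. Celentano, A. Montanari and Y. Wu. The estimation error of general first order methods. \emph{COLT}, 2020.
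\bibitem{CT} T. M. Cover and J. A. Thomas. \emph{Elements of Information Theory}, 2nd edition. Wiley, 2006.
\bibitem{DSz} K. R. Davidson and S. J. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol. 1, 2001.
\bibitem{DEM} M. Derezi\'nski, E. N. Epperly and R. A. Meyer. The matrix-vector complexity of $Ax=b$. arXiv:2602.04842, 2026.
\bibitem{DS20} E. Dobriban and Y. Sheng. WONDER: Weighted one-shot distributed ridge regression in high dimensions. \emph{J. Mach. Learn. Res.} 21, 2020.
\bibitem{DS21} E. Dobriban and Y. Sheng. Distributed linear regression by averaging. \emph{Ann. Statist.} 49, 918--943, 2021. arXiv:1810.00412.
\bibitem{DJWZ} J. C. Duchi, M. I. Jordan, M. J. Wainwright and Y. Zhang. Optimality guarantees for distributed statistical estimation. arXiv:1405.0782, 2014.
\bibitem{Ghadiri} M. Ghadiri, Y. T. Lee, S. Padmanabhan, W. Swartworth, D. P. Woodruff and G. Ye. Improving the bit complexity of communication for distributed convex optimization. \emph{STOC}, 2024.
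\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati. Stein's method, logarithmic Sobolev and transport inequalities. \emph{Geom. Funct. Anal.} 25, 2015.
\bibitem{Marton} K. Marton. A simple proof of the blowing-up lemma. \emph{IEEE Trans. Inform. Theory} 32, 1986.
\bibitem{Minka} T. P. Minka. Expectation propagation for approximate Bayesian inference. \emph{UAI}, 2001.
\bibitem{OW} M. Opper and O. Winther. Expectation consistent approximate inference. \emph{J. Mach. Learn. Res.} 6, 2005.
\bibitem{RSF} S. Rangan, P. Schniter and A. K. Fletcher. Vector approximate message passing. \emph{IEEE Trans. Inform. Theory} 65, 2019.
\bibitem{RV} E. Rebrova and R. Vershynin. Norms of random matrices: local and global problems. \emph{Adv. Math.} 324, 2018. arXiv:1608.06953.
\bibitem{RN} J. D. Rosenblatt and B. Nadler. On the optimality of averaging in distributed statistical learning. \emph{Inf. Inference} 5, 2016.
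\bibitem{SB} J. W. Silverstein and Z. D. Bai. On the empirical distribution of eigenvalues of a class of large dimensional random matrices. \emph{J. Multivariate Anal.} 54, 1995.
\bibitem{Tak} K. Takeuchi. Rigorous dynamics of expectation-propagation-based signal recovery from unitarily invariant measurements. \emph{IEEE Trans. Inform. Theory} 66, 2020.
\bibitem{Tak2} K. Takeuchi. Decentralized generalized approximate message-passing for tree-structured networks. arXiv:2311.01032, 2023.
\bibitem{Tal} M. Talagrand. Transportation cost for Gaussian and other product measures. \emph{Geom. Funct. Anal.} 6, 1996.
\bibitem{Tik} K. E. Tikhomirov. The smallest singular value of random rectangular matrices with no moment assumptions on entries. \emph{Israel J. Math.} 212, 2016. arXiv:1409.7975.
\bibitem{VWW} S. S. Vempala, R. Wang and D. P. Woodruff. The communication complexity of optimization. \emph{SODA}, 2020.
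\bibitem{Xu} M. Xu, B. Lakshminarayanan, Y. W. Teh, J. Zhu and B. Zhang. Distributed Bayesian posterior sampling via moment sharing. \emph{NeurIPS}, 2014.
\end{thebibliography}
}

\end{document}
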